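\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\intZ}{\mathbb{Z}}
\newcommand{\Weyl}{\mathbb{W}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\title{A Short Proof of the Transition Probability Formula\\
for the $q$-TAZRP ($q$-Bosons)\\ with Inhomogeneous Jump Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Waugh expressed the transition probability of the $q$-deformed totally
asymmetric zero range process ($q$-TAZRP) with site dependent jump rates as a sum
of contour integrals indexed by permutations. We give a short, self-contained
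proof of their theorem, for arbitrary positive rates and arbitrary initial and
final states. The main observation is that the integral indexed by a permutation
vanishes at all times if the permutation requires some particle to move to the
left. Given this, the initial condition follows from a single limit. The proof
needs no induction on the number of particles, no auxiliary free system and no
spectral theory.
\end{abstract}

\section{Introduction}

In Spitzer's zero range process \cite{Spitzer}, particles leave a site at a rate
that does not depend on the occupation of the other sites. The $q$-TAZRP, or
$q$-boson system, is an integrable process of this kind. It was found by Sasamoto
and Wadati \cite{SW} and reappeared in the study of the $q$-TASEP \cite{BC,BCS}.
As for the exclusion processes solved by Sch\"utz \cite{Schutz} and by Tracy and
Widom \cite{TW}, its transition probability is a sum of contour integrals over
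the symmetric group. Korhonen and Lee \cite{KL} proved such a formula for
homogeneous rates, and Wang and Waugh \cite{WW} for rates that vary from site to
site. The latter formula is the subject of this paper. It has since been applied
to tagged particles \cite{LW} and to the multi-species process \cite{Kuan}.

The proofs in \cite{KL,WW} start from the forward (master) equation. After
conjugation by a product of $q$-factorials, this equation is traded for a free
equation on $\intZ^n$ with boundary conditions, which are checked on pairs of
permutations. The longest step is the initial condition. In \cite{WW} it is an
induction on the number of particles, based on two different decompositions of
the symmetric group.

A second route is spectral theory, in which the initial condition becomes the
biorthogonality of the Bethe eigenfunctions. For homogeneous rates this was
proved by Borodin, Corwin, Petrov and Sasamoto, first by a contour shift combined
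with PT symmetry \cite{BCPS1} and then by a direct residue argument
\cite[Theorem~3.4]{BCPS2}. Borodin and Petrov \cite[Section~7]{BP} extended the
direct argument to the inhomogeneous higher spin six vertex model, from which the
formula of \cite{WW} can be obtained by degeneration, as noted in \cite{LW}; see
also \cite[Section~8.2]{BW}. This argument is the closest to ours. For each
permutation it shrinks some contours to get one family of inequalities between
the two states, expands others to get a second family, and combines the two
combinatorially to show that the states coincide. The diagonal value is then
computed separately.

The purpose of this paper is to show that one contour and one limit are enough.
The term indexed by $\sigma$ pairs the initial position $y_{\sigma(j)}$ with the
final position $x_j$. One application of Cauchy's theorem, at the last index with
$x_j<y_{\sigma(j)}$, shows that the term vanishes unless $x_j\ge y_{\sigma(j)}$
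for \emph{every} $j$. In a surviving term all the one-particle factors therefore
decay at infinity. At time $0$ we can then send all the contours to infinity
together, and this gives the off-diagonal zeros and the diagonal value at once.
Since the vanishing holds at all times, it also supplies the uniqueness step,
which is left implicit in \cite{WW}.

The other ingredients are known. For the time evolution we use the backward
equation and integrate an antisymmetric function, as Borodin, Corwin and Sasamoto
do for the moments of the $q$-TASEP \cite[Proposition~2.7 and Theorem~2.11]{BCS}.
This avoids the conjugation by $q$-factorials, and we never need to leave the
state space. For homogeneous rates and equal initial and final states, the value
$q^{\inv(\sigma)}$ of a surviving term, and the idea of removing the other terms
by integrating one extremally chosen variable, appear in
\cite[Lemma~2.4 and the proof of Theorem~2.6]{KL}. None of these results is
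assumed below.

\subsection{Description of $q$-TAZRP}

Fix $q\in(0,1)$ and numbers $a_x>0$ for $x\in\intZ$. Put $b_x=(1-q)a_x$,
$[m]_q=1+q+\dots+q^{m-1}$ and $[m]_q!=[1]_q\cdots[m]_q$. The state space for $n$
particles is
\[
 \Weyl^n=\{Y=(y_1,\dots,y_n)\in\intZ^n \mid y_1\ge\dots\ge y_n\}.
\]
The particles on an occupied site form a \emph{stack}. Their labels are
consecutive, say $k,\dots,k+m-1$, and we record the stack as the pair $(k,m)$.
Let $\St(Y)$ be the set of stacks of $Y$. Independently for each stack $(k,m)$,
particle $k$ steps to the right at rate $a_{y_k}(1-q^m)=b_{y_k}[m]_q$. The new
state is
\[
 Y^{k,+}=(y_1,\dots,y_{k-1},y_k+1,y_{k+1},\dots,y_n)\in\Weyl^n .
\]
We assume no bound on the rates. If a particle escapes to $+\infty$ in finite
time, the system is in no state of $\Weyl^n$ from then on.

Let $P_Y(X;t)$ be the probability that the system started from $Y$ is in state
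$X$ at time $t$. Conditioning on the first jump gives, as for any Markov chain
\cite[Section~2.8]{Norris}, the backward equation
\begin{equation}\label{eq:backward}
 \frac{d}{dt}P_Y(X;t)=\sum_{(k,m)\in\St(Y)} b_{y_k}[m]_q
 \bigl(P_{Y^{k,+}}(X;t)-P_Y(X;t)\bigr).
\end{equation}

\subsection{Main result}

For $X\in\Weyl^n$ let $W(X)=\prod_{(k,m)\in\St(X)}[m]_q!$. For $x,y\in\intZ$ let
\begin{equation}\label{eq:K}
 K_{y,x}(w)=
 \begin{cases}
  \displaystyle \frac{-1}{b_x}\prod_{k=y}^{x}\frac{b_k}{b_k-w}
   & \text{if } x\ge y,\\[3ex]
  \displaystyle \frac{-1}{b_x}\prod_{k=x+1}^{y-1}\frac{b_k-w}{b_k}
   & \text{if } x<y,
 \end{cases}
\end{equation}
where an empty product is $1$. (In \cite{WW} the two cases are combined by the
symbol $\prod'$.) An \emph{inversion} of $\sigma\in S_n$ is a pair
$(\beta,\alpha)=(\sigma(i),\sigma(j))$ with $i<j$ and $\beta>\alpha$. We write
$\inv(\sigma)$ for the number of inversions and set
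\[
 A_\sigma=\prod_{\text{inversions }(\beta,\alpha)\text{ of }\sigma}S_{(\beta,\alpha)},
 \qquad
 S_{(\beta,\alpha)}=\frac{qw_\beta-w_\alpha}{w_\beta-qw_\alpha}.
\]
With the abbreviation
$\langle f\rangle=(2\pi i)^{-n}\oint_{C_1}dw_1\cdots\oint_{C_n}dw_n\,f$, define
\begin{equation}\label{eq:Lambda}
 \Lambda_Y(X;t;\sigma)=\Bigl\langle A_\sigma\prod_{j=1}^n
 K_{y_{\sigma(j)},x_j}(w_{\sigma(j)})\,e^{-w_jt}\Bigr\rangle .
\end{equation}
Here $C_j$ is a positively oriented simple closed contour. The poles $b_k$ of the
integrand and the curves $qC_i$ with $i<j$ lie inside it, and the curves
$q^{-1}C_l$ with $l>j$ lie outside it.

\begin{Theorem}[{Wang and Waugh \cite[Theorem~1.1]{WW}}]\label{thm:main}
 For all $X,Y\in\Weyl^n$ and $t\ge0$,
 \[
  P_Y(X;t)=\frac{1}{W(X)}\sum_{\sigma\in S_n}\Lambda_Y(X;t;\sigma).
 \]
\end{Theorem}

\begin{Remark}\label{rmk:contours}
 The integral \eqref{eq:Lambda} is unchanged if the contours are replaced by
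 circles $|w_j|=R_j$ with $R_1\le\dots\le R_n$ and $R_1$ large. Indeed, enlarge
 $C_n,\dots,C_1$ in this order. When $C_j$ moves, the poles $b_k$ and $qw_i$
 ($i<j$) are already inside it, and the poles $w_l/q$ ($l>j$) have modulus
 $R_l/q>R_j$, so no pole is crossed. Unless stated otherwise, we take all the
 contours to be one large circle $|w|=R$.
\end{Remark}

When all the particles start at the origin, the sum reduces to one integral.

\begin{Corollary}[{\cite[Corollary~1.3]{WW}}]\label{cor:step}
 Let $B=\prod_{i<j}(w_i-w_j)/(w_i-qw_j)$. For all $X\in\Weyl^n$,
 \[
  P_{(0,\dots,0)}(X;t)=\frac{[n]_q!}{W(X)}
  \Bigl\langle B\prod_{j=1}^nK_{0,x_j}(w_j)\,e^{-w_jt}\Bigr\rangle .
 \]
\end{Corollary}

\subsection*{Organization of the paper}

Section~\ref{sec:one} records the three properties of $K_{y,x}$ that lie behind
the formula for one particle. Section~\ref{sec:n} derives
Theorem~\ref{thm:main} for every $n$ from the same three properties.
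Corollary~\ref{cor:step} is deduced in Section~\ref{sec:cor}.

\section{One particle case}\label{sec:one}

By \eqref{eq:K}, we have $K_{y+1,x}(w)=(1-w/b_y)K_{y,x}(w)$ for all $x$ and $y$.
Also $K_{x,x}(w)=1/(w-b_x)$, and $K_{y,x}(w)=O(w^{-2})$ at infinity if $x>y$.
Thus
\begin{alignat}{2}
 &b_y\bigl(K_{y+1,x}(w)-K_{y,x}(w)\bigr)=-wK_{y,x}(w)
   &\qquad&\text{for all } x,y, \label{eq:shift}\\
 &K_{y,x}(w)\text{ is a polynomial in } w
   &&\text{if } x<y, \label{eq:poly}\\
 &wK_{y,x}(w)\to\delta_{x,y}\text{ as } |w|\to\infty
   &&\text{if } x\ge y. \label{eq:limit}
\end{alignat}
For $n=1$ these say, in turn, that $\langle K_{y,x}(w)e^{-wt}\rangle$ satisfies
the backward equation, vanishes for $x<y$, and equals $\delta_{x,y}$ at $t=0$.
They play the same three roles for general $n$.

\section{$n$ particle case}\label{sec:n}

Fix $X\in\Weyl^n$. For $Y\in\Weyl^n$ write
\[
 u_Y(t)=\sum_{\sigma\in S_n}\Lambda_Y(X;t;\sigma)=\langle F_Y\rangle,
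 \qquad
 F_Y=e^{-(w_1+\dots+w_n)t}\sum_{\sigma\in S_n}A_\sigma
 \prod_{j=1}^nK_{y_{\sigma(j)},x_j}(w_{\sigma(j)}).
\]

\begin{Lemma}\label{lem:backward}
 Equation \eqref{eq:backward} holds with $u_Y(t)$ in place of $P_Y(X;t)$.
\end{Lemma}

\begin{proof}
 Let $\Delta(w)=\prod_{\alpha<\beta}(w_\beta-qw_\alpha)$ and
 $w_\sigma=(w_{\sigma(1)},\dots,w_{\sigma(n)})$. In passing from $\Delta(w)$ to
 $\Delta(w_\sigma)$, the factor $w_\beta-qw_\alpha$ is multiplied by
 $-S_{(\beta,\alpha)}$ if $(\beta,\alpha)$ is an inversion, and is unchanged
 otherwise. Hence
 \begin{equation}\label{eq:A}
  A_\sigma=\sgn(\sigma)\,\Delta(w_\sigma)/\Delta(w),
 \end{equation}
 so $\Delta(w)F_Y$ is an antisymmetrization over the $n$ pairs $(y_i,w_i)$. If
 $y_i=y_{i+1}$, it therefore changes sign under $w_i\leftrightarrow w_{i+1}$.
 This exchange preserves $\Delta(w)/(w_{i+1}-qw_i)$, so $(w_{i+1}-qw_i)F_Y$ also
 changes sign, and its integral over equal contours is zero:
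 \begin{equation}\label{eq:q}
  \langle w_{i+1}F_Y\rangle=q\langle w_iF_Y\rangle\qquad\text{if } y_i=y_{i+1}.
 \end{equation}
 Differentiating under the integral sign and using \eqref{eq:q} within each stack,
 we get
 \[
  u_Y'(t)=-\sum_{i=1}^n\langle w_iF_Y\rangle
  =-\sum_{(k,m)\in\St(Y)}[m]_q\langle w_kF_Y\rangle .
 \]
 In each term of $F_Y$ the coordinate $y_k$ enters through one factor, whose
 argument is $w_k$. So \eqref{eq:shift} gives
 $-w_kF_Y=b_{y_k}(F_{Y^{k,+}}-F_Y)$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:term}
 Let $Y\in\Weyl^n$ and $\sigma\in S_n$.
 \begin{itemize}
  \item[\textup{(a)}] If $x_j<y_{\sigma(j)}$ for some $j$, then
   $\Lambda_Y(X;t;\sigma)=0$ for all $t$.
  \item[\textup{(b)}] In all cases,
   $\Lambda_Y(X;0;\sigma)=q^{\inv(\sigma)}\prod_{j=1}^n\delta_{x_j,y_{\sigma(j)}}$.
 \end{itemize}
\end{Lemma}

\begin{proof}
 (a) Take the largest such $j$. For every $l>j$,
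 \[
  y_{\sigma(l)}\le x_l\le x_j<y_{\sigma(j)},
 \]
 and so $\sigma(l)>\sigma(j)$. Thus $\sigma(j)$ is not the larger entry of any
 inversion, and the poles of $A_\sigma$ in the variable $w_{\sigma(j)}$ are all of
 the form $w_\beta/q$, outside the contour. By \eqref{eq:poly}, the rest of the
 integrand is entire in $w_{\sigma(j)}$. The integral over $w_{\sigma(j)}$ is zero
 by Cauchy's theorem.

 (b) In the situation of (a) both sides vanish, so assume $x_j\ge y_{\sigma(j)}$
 for all $j$. By Remark~\ref{rmk:contours}, for every large $R$ the number
 $\Lambda_Y(X;0;\sigma)$ is the average of
 \[
  A_\sigma\prod_{j=1}^n w_{\sigma(j)}K_{y_{\sigma(j)},x_j}(w_{\sigma(j)})
 \]
 over the torus $|w_1|=R$, $|w_2|=R^2$, \dots, $|w_n|=R^n$. Let $R\to\infty$.
 Uniformly on the torus, each $S_{(\beta,\alpha)}$ tends to $q$, because
 $w_\alpha/w_\beta\to0$, and the $j$-th factor of the product tends to
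 $\delta_{x_j,y_{\sigma(j)}}$ by \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Since $X$ and $Y$ are both ordered, $x_j=y_{\sigma(j)}$ holds for all $j$ exactly
 when $X=Y$ and $\sigma$ permutes the labels within each stack. Such a $\sigma$ has
 no inversions between different stacks. Moreover
 $\sum_{\tau\in S_m}q^{\inv(\tau)}=[m]_q!$, because inserting $m$ in the $m$
 possible places of a permutation of $1,\dots,m-1$ creates $0,1,\dots,m-1$
 inversions. So Lemma~\ref{lem:term}(b) gives $u_Y(0)=W(X)\delta_{X,Y}$.

 The differences $D_Y(t)=u_Y(t)-W(X)P_Y(X;t)$ therefore vanish at $t=0$, and they
 satisfy \eqref{eq:backward} by Lemma~\ref{lem:backward}. We show that
 $D_Y\equiv0$ by downward induction on $|Y|=y_1+\dots+y_n$. If $|Y|>|X|$, then
 $u_Y\equiv0$ because Lemma~\ref{lem:term}(a) applies to every $\sigma$, and
 $P_Y(X;t)\equiv0$ because particles only move to the right. If $|Y|\le|X|$, all
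 the $D_{Y^{k,+}}$ vanish by the inductive hypothesis, and \eqref{eq:backward}
 reads $D_Y'=-cD_Y$ for a constant $c$. As $D_Y(0)=0$, we conclude that
 $D_Y\equiv0$.
\end{proof}

\section{Proof of Corollary~\ref{cor:step}}\label{sec:cor}

Take $Y=(0,\dots,0)$ in \eqref{eq:Lambda} and rename $w_{\sigma(j)}$ as $w_j$ for
all $j$. The integrand becomes $\tilde A_\sigma\prod_jK_{0,x_j}(w_j)e^{-w_jt}$,
where, as in \eqref{eq:A},
\[
 \tilde A_\sigma=\prod_{i<j,\ \sigma(i)>\sigma(j)}\frac{qw_i-w_j}{w_i-qw_j}
 =\frac{\sgn(\sigma)\,\tilde\Delta(w_{\sigma^{-1}})}{\tilde\Delta(w)},
 \qquad \tilde\Delta(w)=\prod_{i<j}(w_i-qw_j).
\]
It remains to see that $\sum_\sigma\tilde A_\sigma=[n]_q!\,B$. This is the
classical identity \cite[Chapter~III, (1.4)]{Macdonald}, and we recall the reason.
The sum of the numerators $\sgn(\sigma)\tilde\Delta(w_{\sigma^{-1}})$ is an
antisymmetric polynomial of degree $n(n-1)/2$, hence a constant multiple of
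$\prod_{i<j}(w_i-w_j)$. Thus $\sum_\sigma\tilde A_\sigma=cB$ for a constant $c$.
Putting $w_j=\varepsilon^j$ and letting $\varepsilon\to0$ gives
$c=\sum_\sigma q^{\inv(\sigma)}=[n]_q!$. \qed

\end{document}
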